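# Mismatch and relaxation in the harmonic hopping model of solid electrolytes: a solution beyond linear response and with random barriers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kunow and Heuer introduced a harmonic mean-field model of N+1 hopping particles and solved it in linear response without disorder. We solve it for large N at any coupling strength and with random barriers. The diffusion constant is obtained with relative error O(N^{-1/2}), uniformly from vanishing coupling up to any fixed coupling. The mean square displacement and the mismatch function are determined for all times. At every fixed coupling the long-time plateau of the conductivity is exponentially small in N, whereas linear response gives 1/(N+1). One formula describes the whole crossover between these behaviours. Of the two rate equations of the concept of mismatch and relaxation (CMR), the first fails. The second, which holds in linear response, survives at weak coupling but not in general.

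## 1 Introduction

The conductivity of a disordered solid electrolyte increases strongly with frequency, because most hops of an ion are soon reversed. Both static disorder and the interaction between ions can cause such reversals [1]. The CMR of Funke and coworkers [2,3] emphasises the interaction. After a hop, either the ion returns or its neighbours rearrange. Two phenomenological rate equations for this competition reproduce many measured spectra.

Kunow and Heuer [4] tested these equations on particles that hop on a lattice and are coupled by identical springs. They solved this model in linear response without disorder, and simulated it with disorder. Their solution treats the centre of mass as a free random walker. However, a lattice can pin an elastic object, as is familiar from crystal surfaces [5]. We show that this effect controls the long-time dynamics of the model.

We know of no later solution of the model. The closest rigorous work concerns other mean-field systems. Bianchi, Bovier and Ioffe [6] found escape rates, including the prefactor, for the random field Curie–Weiss model at fixed temperature, where the barrier is proportional to N. For interacting diffusions in periodic potentials, the limits of large N and long times have been taken one after the other [7,8].

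Here the collective barrier may have any height between zero and order N. Our diffusion constant has the form given by Lifson and Jackson [9] for a periodic potential, with the friction evaluated at the frequency introduced by Grote and Hynes [10]. We derive it from the microscopic rates by matching upper and lower bounds. The main results are Eqs. (14), (15) and (31).

Section 2 recalls the CMR equations and Section 3 defines the model. Section 4 gives the diffusion constant and the mean square displacement. In Section 5 we derive the mismatch function and test the CMR. Section 6 relates the results to those of Ref. [4], and Section 7 summarises them.

## 2 CMR: the relations to be tested

Let M(t) be the mean square displacement of one particle and $W(t)=\dot M(t)/\dot M(0)$. The mismatch function g(t) refers to a particle that hops at t=0 and is then held fixed. It is the mean offset of this particle from the centre of the others, normalised to g(0)=1. In the integrated form used in Ref. [4], the CMR equations are

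$$-\ln W(t)=a_I\,[1-g(t)]\quad\text{(CMR-I)},\qquad -\ln g(t)=a_{II}\,M_y(t)\quad\text{(CMR-II)}.\tag{1}$$

Here $M_y$ is the mean square displacement of the centre of the other particles when the selected particle is absent.

Let C be the spring constant in thermal units and Γ the free hopping rate. Without disorder, linear response gives [4]

$$W(\infty)=\frac1{N+1},\qquad g(t)=e^{-C\Gamma t/N}.\tag{2}$$

It also gives CMR-II with $a_{II}=C$, while CMR-I holds only at short times.

## 3 Harmonic model with random barriers

There are n=N+1 particles at integer positions $x_0,\dots,x_N$, with centre X. Particles 1,…,N form the *cloud*, whose centre is y. The energy is

$$\beta\mathcal H=\frac CN\sum_{i<j}(x_i-x_j)^2=c\sum_i(x_i-X)^2,\qquad c=\frac{Cn}{N}.\tag{3}$$

Particle i crosses the lattice bond b at the Metropolis rate $\kappa_{i,b}\min(1,e^{-\beta\,\delta\mathcal H})$. The barrier factors $\kappa_{i,b}$ are independent and identically distributed in $[\kappa_0,1]$, with $\kappa_0>0$. Up to the unit of time, this includes both cases studied in Ref. [4]. All observables are averaged over the barriers.

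We fix an arbitrary $C_0$ and allow any $0<C\le C_0$, possibly depending on N. The constants implied by O(·), ≲ and ≍ depend only on $C_0$ and $\kappa_0$. The symbol o(1) refers to N→∞ and is uniform in C unless C is said to be fixed.

Let ⟨·⟩ be the equilibrium average, and ‖·‖ the corresponding $L^2$ norm, for quantities invariant under a common shift of particles and barriers. Define

$$Q(h)=\Big\langle\sum_i(\text{rate of }x_i\to x_i+1)\,(\nabla_ih)^2\Big\rangle,$$

where $\nabla_ih$ is the change of h in that hop. We use the Green–Kubo formula for reversible processes [11]. With generator −L it reads

$$\dot M(t)=2Q(x_0)-2\int_0^t\langle Lx_0,e^{-t'L}Lx_0\rangle\,dt'.$$

Hence there is a positive measure P on [0,∞), of total mass $Q(x_0)$, such that

$$M(t)=2\!\int\frac{1-e^{-\gamma t}}{\gamma}P(d\gamma),\qquad \sigma(s)\equiv\frac{s^2}2\!\int_0^\infty\! e^{-st}M(t)\,dt=\int\frac{s\,P(d\gamma)}{s+\gamma}.\tag{4}$$

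Up to a constant factor, σ(2πiν) is the single-particle conductivity at frequency ν. The diffusion constant is D=σ(0+), and $W(\infty)=D/Q(x_0)$. Completing the square in $\sigma(s)=Q(x_0)-\langle Lx_0,(s+L)^{-1}Lx_0\rangle$ gives

$$\sigma(s)=\inf_h\{Q(h)+s\|x_0-h\|^2\},\qquad D=\inf_hQ(h).\tag{5}$$

Here h depends on positions and barriers, and $x_0-h$ is shift invariant and square integrable. Since the rates are bounded, bounded $x_0-h$ suffice.

Next we decouple the particles by a Hubbard–Stratonovich variable, a device used for relaxation estimates in Ref. [12]. Given the positions, let u be Gaussian with mean X and variance 1/(2cn). The joint weight is then $\exp[-c\sum_i(x_i-u)^2]$. Put

$$\theta(u)=\sum_{x\in\mathbb Z}e^{-c(x-u)^2},\qquad p_u(x)=\frac{e^{-c(x-u)^2}}{\theta(u)},\qquad \Delta(u)=\ln\frac{\theta(u)}{\theta(1/2)}.\tag{6}$$

Given u, the particles are independent with distribution $p_u$. We write $\langle\cdot\rangle_u$ and $\|\cdot\|_u$ for the average over positions and barriers at fixed u, and for its norm. The *thermal mean* is the average over positions alone. Then

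$$\langle\cdot\rangle=\frac1Z\int_0^1du\,e^{n\Delta}\langle\cdot\rangle_u,\qquad Z=\int_0^1e^{n\Delta}du.\tag{7}$$

Let $-L_u$ generate independent Metropolis hopping, with the given barriers, in the fixed parabola $c(x-u)^2$. We use this symbol for one particle and for several. Set $E_u(k)=\langle k\,L_uk\rangle_u$, and let $\tilde Q(k)$ be its average over u with the weight in Eq. (7).

If h does not depend on u, and $\bar k$ is the average of k(x,u) over u at fixed positions, then

$$\tilde Q(h)\le Q(h),\qquad Q(\bar k)^{1/2}\le[1+O(n^{-1/2})]\,\tilde Q(k)^{1/2}+O(n^{-1/2})\,\|\partial_uk\|.\tag{8}$$

To prove this, take neighbouring configurations x, x′ with Boltzmann weights π, π′ and conditional Gaussian densities $\mathcal N,\mathcal N'$ of u. Their bond has weight κ min(π,π′) in Q and $\kappa\min(\pi\mathcal N,\pi'\mathcal N')\,du$ in $\tilde Q$. This gives the first inequality.

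For the second, note that $\mathcal N'$ is $\mathcal N$ shifted by 1/n, which is $\sqrt{2c/n}$ standard deviations. Thus

$$\bar k(x')-\bar k(x)=\int\mathcal N\,\nabla k\,du+\int du\,\mathcal N(u)\int_0^{1/n}\partial_uk(x',u+w)\,dw.$$

By the Cauchy–Schwarz inequality, the square of the first term is at most $[1+O(n^{-1/2})]\int\min(\mathcal N,\mathcal N')(\nabla k)^2du$. The square of the second is $\lesssim n^{-2}\int\mathcal N'[\partial_uk(x',u)]^2du$. Multiply by κ min(π,π′), sum over the bonds in all n directions, and use the triangle inequality. This proves Eq. (8).

We also need some properties of Δ. With $q=e^{-\pi^2/c}$, Poisson summation and Jacobi's product formula give $\theta(u)\propto\prod_{l\ge1}(1+2q^{2l-1}\cos2\pi u+q^{4l-2})$. Let [u] be the integer nearest to u, and d the distance from u to the nearest half-integer. Then Δ increases with d, and

$$\Delta(u)=\sum_{m\ge1}\frac{1-\cos2\pi md}{m\sinh(\pi^2m/c)},\qquad \Delta_0\equiv\Delta(0)>0,\qquad\omega\equiv\Delta''(\tfrac12)>0.\tag{9}$$

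So u moves in a periodic free energy −nΔ with barrier $n\Delta_0$. The series and the product show that $\omega\asymp q\lesssim c^2$ and

$$|\Delta''|\le\omega,\qquad|\Delta'''|\lesssim\omega,\qquad\Delta\asymp\omega d^2,\qquad\Delta_0-\Delta\asymp\omega(u-[u])^2.\tag{10}$$

Since Δ and $\Delta_0-\Delta$ are nonnegative, the first bound implies $\Delta'^2\le2\omega\min(\Delta,\Delta_0-\Delta)$. For fixed p≥0 and δ>0 we have

$$\int_0^1(1+n\Delta)^pe^{-\delta n\Delta}du\asymp\epsilon\equiv(1+n\omega)^{-1/2},\tag{11}$$

and likewise with $\Delta_0-\Delta$ in place of Δ. In particular $\langle(u-[u])^2\rangle\lesssim\epsilon^2$. Distinguishing whether c is below or above 2π²/ln n gives $c\epsilon^2\lesssim1/\ln n$.

## 4 Analytic solution at arbitrary coupling

The solution is expressed through a single particle in a fixed parabola. Let μ(u) be the mean of $p_u$, and define

$$\xi=\partial_u\ln p_u=2c(x-\mu),\qquad\psi_s=(s+L_u)^{-1}\xi,\qquad\zeta(u,s)=\langle\xi\psi_s\rangle_u.\tag{12}$$

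The function ζ is the Laplace transform of a force autocorrelation, that is, a friction. The product sζ(½,s) increases from 0 to $\|\xi\|_{1/2}^2=\omega+2c$. Hence there is a unique λ>0 with

$$\lambda\,\zeta(\tfrac12,\lambda)=\omega.\tag{13}$$

We shall prove that, for all $0<C\le C_0$,

$$\boxed{D=\frac{1+O(N^{-1/2})}{R\,Z},\qquad R=n\int_0^1\zeta(u,\lambda)\,e^{-n\Delta(u)}du.}\tag{14}$$

Let $M_0(t)$ be the mean square displacement of one particle in the fixed parabola, averaged over u as in Eq. (7). Let $\sigma_0$ be its transform as in Eq. (4). We shall also prove that, uniformly in t>0 and ν>0,

$$\boxed{M(t)=[1+o(1)]\,[M_0(t)+2Dt],\qquad\sigma(2\pi i\nu)=[1+o(1)]\,[\sigma_0(2\pi i\nu)+D].}\tag{15}$$

*One-particle estimates.* The variance of $p_u$ is ≍1/c and its fourth central moment is ≲1/c². This follows from Poisson summation for small c and from continuity otherwise.

For every set of barriers, $L_u$ has a spectral gap ≳c. Indeed, let $a_b$ be the smaller value of $p_u$ at the two ends of the bond b. The mass beyond b, seen from [u], is $\lesssim a_b/\sqrt c$. For f([u])=0, summation by parts therefore gives

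$$\sum_xp_uf^2\lesssim c^{-1/2}\sum_ba_b|\nabla(f^2)|\lesssim c^{-1/2}\Big[\sum_ba_b(\nabla f)^2\Big]^{1/2}\Big[\sum_xp_uf^2\Big]^{1/2}.$$

The same bound on the gap holds for any number of independent particles.

After subtraction of the thermal mean, $e^{-tL_u}$ thus decays at a rate ≳c in $L^2$, and it is bounded by 2 in $L^\infty$. By Riesz–Thorin interpolation it decays at a rate ≳c in $L^4$ as well.

The logarithmic u-derivative of each rate is at most 2c in modulus, so $\|(\partial_uL_u)f\|_u\lesssim cE_u(f)^{1/2}$. Differentiating Eq. (12) gives $(s+L_u)\partial_u\psi_s=\text{const}-(\partial_uL_u)\psi_s$. The thermal mean of $\partial_u\psi_s$ is that of $-\xi\psi_s$. Together with $E_u(\psi_s)\le\zeta(u,s)\lesssim1$, these facts yield

$$\langle\psi_s^4\rangle_u^{1/4}\lesssim c^{-1/2},\qquad\|\partial_u\psi_s\|_u\lesssim\frac c{s+c}.\tag{16}$$

From now on write ζ=ζ(u,λ), $v=\|\psi_\lambda\|_u^2$ and $\varphi=\psi_\lambda/\sqrt v$. A star denotes the value at u=½, and $r=\lambda v_*/\zeta_*$.

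Equation (13) is equivalent to $2c=\langle\xi\,L_u(\lambda+L_u)^{-1}\xi\rangle_u$ at u=½. Since $E_u(\xi)\le4c^2$, this gives λ≤2c. The Cauchy–Schwarz inequality gives $\zeta\ge\|\xi\|_u^4/[\lambda\|\xi\|_u^2+E_u(\xi)]$ and $v\ge\zeta^2/\|\xi\|_u^2$. Also $\zeta=v[\lambda+E_u(\varphi)]$, with $E_u(\varphi)\gtrsim c$. Consequently

$$\zeta\asymp1,\qquad v\asymp1/c,\qquad\lambda\asymp\omega,\qquad r\asymp\omega/c\lesssim\sqrt\omega,\qquad r\le r_0<1,\tag{17}$$

where $r_0$ depends only on $C_0$ and $\kappa_0$. Using $\partial_u\langle f\rangle_u=\langle\partial_uf+\xi f\rangle_u$ and Eq. (16), we get

$$|\zeta'|\lesssim\sqrt c,\qquad|(\sqrt v)'|\lesssim1,\qquad\|\partial_u\varphi\|_u+\|\xi\varphi\|_u\lesssim\sqrt c.\tag{18}$$

*Trial functions.* We use the orthogonal decomposition of symmetric statistics due to Hoeffding [13]. For a one-particle function χ, let $\chi_i$ be χ evaluated with the position and barriers of particle i. With I running over sets of particles, define

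$$S_m=n^{-m/2}\sum_{|I|=m}\prod_{i\in I}\varphi_i,\qquad S_m[\chi]=n^{-m/2}\sum_{|I|=m}\sum_{i\in I}\chi_i\prod_{l\in I\setminus i}\varphi_l.$$

Here $S_0=1$, and both sums vanish for m>n. If $\langle\chi\rangle_u=0$, terms belonging to different sets I are orthogonal. Since $L_uS_m=S_m[L_u\varphi]$, it follows that

$$\|S_m\|_u^2\le\frac1{m!},\qquad\|S_m[\chi]\|_u^2\le\frac{m^2\|\chi\|_u^2}{m!},\qquad E_u(S_{m+1})\le\frac{E_u(\varphi)}{m!}.\tag{19}$$

Let $\Xi=\sum_i\xi_i$. The product rule and $\xi=\sqrt v(\lambda+L_u)\varphi$ give two exact identities:

$$\begin{aligned}(\partial_u+\Xi)S_m&=S_m[\partial_u\varphi+\xi\varphi]+\sqrt{nv}\,[L_u+(m+1)\lambda]S_{m+1},\\ \partial_uS_{m+1}&=S_{m+1}\big[\partial_u\varphi+\zeta/\sqrt v\big]-\frac{(n-m)\zeta}{\sqrt{nv}}\,S_m.\end{aligned}\tag{20}$$

The function $\partial_u\varphi+\xi\varphi$ has zero thermal mean, and $\langle\partial_u\varphi+\zeta/\sqrt v\rangle_u=0$.

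Let $\mathrm{He}_m$ be the Hermite polynomials, with $\mathrm{He}_m'=m\mathrm{He}_{m-1}$ and $\mathrm{He}_{m+1}=\eta\mathrm{He}_m-m\mathrm{He}_{m-1}$. Put $\eta=\sqrt{n/\omega}\,\Delta'(u)$ and

$$b_m=(-\sqrt r)^m\mathrm{He}_m(\eta),\qquad\rho=\sum_{m\ge0}b_mS_m,\qquad T=\sqrt{nv}\sum_{m\ge0}b_mS_{m+1}.\tag{21}$$

Note that $\eta^2/2\le n\min(\Delta,\Delta_0-\Delta)$. Mehler's formula states that

$$\sum_m\frac{r^m\mathrm{He}_m(\eta)^2}{m!}=\frac{e^{r\eta^2/(1+r)}}{\sqrt{1-r^2}}.\tag{22}$$

Apply it with a number between $r_0$ and 1 in place of r. This shows that such sums, even with extra polynomial factors in m, are $\lesssim e^{(1-\delta)\eta^2/2}$ for a fixed δ>0. All errors will be bounded in terms of

$$B(u)=(1+n\Delta)\,e^{(1-\delta)\eta^2/2},\qquad\int_0^1Be^{-n\Delta}du\lesssim R/n,$$

where the last bound follows from Eq. (11).

We first show that

$$\int_0^1E_u(T)\,e^{-n\Delta}du\le[1+O(n^{-1/2})]\,R.\tag{23}$$

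By Eqs. (17) and (18), $vE_u(\varphi)=\zeta-\lambda v=(1-r)\zeta+O(\sqrt\Delta)$. Put α=(1−r)/(1+r). By Eqs. (19), (22) and (11), the left side of Eq. (23) is at most

$$n\sqrt\alpha\int_0^1\zeta\,e^{-\alpha n\Delta}du+O(n^{-1/2})R.$$

Substitute $\tilde u-\frac12=\sqrt\alpha\,(u-\frac12)$. This absorbs $\sqrt\alpha$ and shrinks the interval. Because Δ/d² has a bounded logarithmic derivative, $\alpha\Delta(u)=\Delta(\tilde u)e^{O(rd)}$. Likewise $\zeta(u)=\zeta(\tilde u)+O(rd)$. Since $rd\lesssim\sqrt\Delta$, the new integrand differs from $\zeta e^{-n\Delta}$ by $O(\sqrt\Delta\,(1+n\Delta)e^{-\delta'n\Delta})$ for a fixed δ′>0. Equation (11) now gives Eq. (23).

*Lower bound on D.* Equation (13) implies $b_m'=-m\lambda\sqrt{nv_*}\,(\Delta''/\omega)\,b_{m-1}$. The first identity in Eq. (20) then yields $(\partial_u+\Xi)\rho=L_uT+U$, with

$$U=\sum_{m\ge1}\Big\{m\lambda\sqrt n\Big(\sqrt v-\sqrt{v_*}\,\frac{\Delta''}\omega\Big)b_{m-1}S_m+b_mS_m[\partial_u\varphi+\xi\varphi]\Big\}.\tag{24}$$

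The difference in round brackets is $O(d/\sqrt c)$. Hence

$$\|U\|_u^2\lesssim(n\omega^2d^2/c+c)\,e^{(1-\delta)\eta^2/2}\lesssim cB.$$

Since U has zero thermal mean, the gap gives $|\langle Uh\rangle_u|^2\lesssim BE_u(h)$.

For a function h independent of u, set $H(u)=\langle\rho h\rangle_u$. Then $H'=\langle(L_uT+U)h\rangle_u$, so

$$H'(u)^2\le\Lambda(u)E_u(h),\qquad\Lambda^{1/2}=E_u(T)^{1/2}+O(B^{1/2}).\tag{25}$$

By Eq. (23), $\int_0^1\Lambda e^{-n\Delta}du\le[1+O(n^{-1/2})]R$. For h as in Eq. (5), shift invariance and $\langle\rho\rangle_u=1$ give H(1)−H(0)=1. The Cauchy–Schwarz inequality and Eq. (8) therefore yield

$$1\le\int_0^1\Lambda e^{-n\Delta}du\int_0^1E_u(h)\,e^{n\Delta}du\le[1+O(n^{-1/2})]\,RZ\,Q(h).$$

This is the lower bound in Eq. (14).

*Upper bound on D.* Take

$$k=F(u)+e^{-n\Delta}T,\qquad F(u)=n\int_0^u\zeta\,e^{-n\Delta}du'.\tag{26}$$

A common unit shift increases k by R, so $\bar k/R$ is admissible in Eq. (5). Differentiate k using the second identity in Eq. (20). The term proportional to $S_0$ cancels F′, leaving

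$$e^{n\Delta}\partial_uk=\sum_{m\ge0}\Big\{A_mS_{m+1}+\sqrt{nv}\,b_mS_{m+1}\big[\partial_u\varphi+\zeta/\sqrt v\big]\Big\}.$$

By the Hermite recursion,

$$\begin{aligned}A_m={}&n(-\sqrt r)^m\Big[(\zeta\sqrt r-\sqrt{v\omega})\,\mathrm{He}_{m+1}-\sqrt{v\omega}\Big(1-\frac{\Delta''}\omega\Big)m\,\mathrm{He}_{m-1}\Big]\\&+(m+1)\zeta\,b_{m+1}+\sqrt n\,(\sqrt v)'\,b_m.\end{aligned}$$

Equation (13) says precisely that $\zeta\sqrt r-\sqrt{v\omega}$ vanishes at u=½. By Eq. (18) this difference is therefore $O(\sqrt\omega\,d)=O(\sqrt\Delta)$. The next term occurs only for m≥1, so it carries a factor $\sqrt r$, and $\sqrt{rv\omega}\,|1-\Delta''/\omega|\lesssim\sqrt\Delta$. Equations (19) and (22) give

$$\|\partial_uk\|_u^2\lesssim nB\,e^{-2n\Delta}.\tag{27}$$

Thus $\|\partial_uk\|^2\lesssim R/Z$, while $\tilde Q(k)\le[1+O(n^{-1/2})]R/Z$ by Eq. (23). Equation (8) now gives $Q(\bar k/R)\le[1+O(n^{-1/2})]/(RZ)$. This completes the proof of Eq. (14). In particular D≲1/n.

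*All times and frequencies.* We first show that, for all real s>0,

$$\sigma(s)=[1+O(n^{-1/3}+c\epsilon^2)]\,[D+\sigma_0(s)].\tag{28}$$

Let $V=\|x_0-\mu\|^2\asymp1/c$ and $s_0=cn^{-1/3}$. By the gap, $\sigma_0(s)=sV[1+O(s/c)]$ and $\sigma_0(s)\gtrsim\min(1,s/c)$.

In Eq. (5), replace Q by the part of $\tilde Q$ belonging to particle 0, and minimise at fixed $u,x_1,\dots,x_N$. This gives $\sigma\ge\sigma_0$. The minimiser is $\mu+s\psi_s(x_0)/(2c)$, whose u-derivative has norm O(1) by Eq. (16). Using its u-average as a trial function, Eq. (8) and Jensen's inequality give

$$\sigma\le[1+O(n^{-1/2})]\,\sigma_0+O\big(\sqrt{\sigma_0/n}+1/n\big).$$

This proves Eq. (28) for $s\ge s_0$.

For $s\le s_0$, note that [σ(s)−D]/s decreases with s, by Eq. (4). Comparison with $s_0$ gives $\sigma(s)\ge D+sV[1-O(n^{-1/3})]$.

For the reverse inequality use $\bar k/R$ from Eq. (26). Both μ(u) and F(u)/R differ from [u] by O(|u−[u]|). For F this holds because $e^{-n\Delta}$ increases away from the integers. Also $\|T\|_u^2\lesssim nB/c$. Hence

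$$\|\mu-F/R\|^2\lesssim\epsilon^2,\qquad\|e^{-n\Delta}T/R\|^2\lesssim\frac1{cRZ}\lesssim\frac1{cn}.\tag{29}$$

Since $x_0-\mu$ is orthogonal to functions of u, we obtain $\|x_0-\bar k/R\|^2\le V[1+O(n^{-1/2}+c\epsilon^2)]$. Equation (28) follows.

Both σ and $D+\sigma_0$ have the form (4). Given any sequence of times $t=t_N$, measure γ in units of 1/t and divide both spectral measures by (1+γ)σ(1/t). By Eq. (28), the resulting measures have mass 1+o(1), and their integrals of s(1+γ)/(s+γ) differ by o(1) for each s>0. By the Stone–Weierstrass theorem these functions span a dense subspace of the continuous functions on [0,∞].

The integrals of $(1+\gamma)(1-e^{-\gamma})/\gamma$ and of $i(1+\gamma)/(i+\gamma)$ therefore also differ by o(1). The first function is at least 1, and so is the sum of the real and imaginary parts of the second. The errors are thus relative errors. With 2πν=1/t, this proves Eq. (15).

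## 5 Analytical derivation of the mismatch function and test of the CMR

Suppose that particle 0 has hopped from −1 to 0 and is held there. In this section ⟨·⟩, Q and L refer to the cloud in this situation. The variable u now ranges over the real line with weight $e^{-cu^2+N\Delta}$, and Eq. (8) is unchanged.

We build ρ, T, F, Λ, R, Z and ε with N in place of n and the same c. Put $D_c=1/(RZ)$. By Eqs. (11) and (14), $D_c=[1+o(1)]\,e^{\Delta_0}D$.

Consider a random walk z(t) on the integers with

$$\text{rate}(z\to z\pm1)=D_c\,e^{-c/4\mp cz},\qquad\text{Prob}[z(0)=z]\propto e^{-c\max(z^2,(z-1)^2)}.\tag{30}$$

We shall prove that, uniformly in t≥0 and $N^{-1/2}\le C\le C_0$,

$$\boxed{g(t)=G(t)+o(1),\qquad G(t)=2\langle z(t)\rangle.}\tag{31}$$

By detailed balance, the ensemble just after the hop is the equilibrium ensemble weighted with the Metropolis factor for the return hop, $a(y)=\min(1,e^{-C(1+2y)})$. In this ensemble y is symmetric about −½, whereas ⟨y⟩=0. Therefore

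$$g(t)=-\frac{2\langle f_1,e^{-tL}f_2\rangle}{\langle a\rangle},\qquad f_1=\frac{a(y)-1}{\sqrt c},\qquad f_2=\sqrt c\,y.$$

Both functions satisfy |f(0)|≲1 and $|f'|\lesssim\sqrt c$. By polarisation it suffices to compare autocorrelations of such functions with those of the walk. The walk has equilibrium weights $\pi_j=e^{-cj^2}/\theta(0)$.

Fix A>1 and let J be the set of integers with $|j|\le A/\sqrt c$. Constants may depend on A until we remove this cutoff. Define

$$\Phi(s)=\Big\langle f,\frac L{s+L}f\Big\rangle=\inf_h\Big\{\|f-h\|^2+\frac{Q(h)}s\Big\},$$

$$\Phi_J(s)=\min_H\Big\{\sum_{j\in J}\pi_j[f(j)-H(j)]^2+\frac{Q_J(H)}s\Big\},$$

where

$$Q_J(H)=\frac{D_c}{\theta(0)}\sum_{j,j+1\in J}e^{-c(j+1/2)^2}[H(j+1)-H(j)]^2.$$

We show that $\Phi-\Phi_J=o(1)$ uniformly in s.

As in Section 3, $\|y-[u]\|^2\lesssim1/(Nc)+\epsilon^2$. Hence $\|f(y)-f([u])\|=o(1)$. The total weight of u is θ(0)Z[1+o(1)].

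The factors $e^{N\Delta}$ and $e^{-\delta N\Delta}$ are concentrated within O(ε) of the integers and the half-integers, respectively. Inside the window, cu² changes by $O(\sqrt c\,\epsilon)=o(1)$ over this distance and by O(1) over a period. It may therefore be frozen at these points. In particular, the cell [u]=j has probability $\pi_j[1+o(1)]$.

We also have $NcD_c=o(1)$. For c→0 this follows from $ND_c\lesssim1$, and for c bounded below $D_c$ is exponentially small.

*Lower bound.* Since $Q_J(f)\lesssim cD_c$, we have $\Phi_J=o(1)$ for $s>(cD_c/N)^{1/2}$. For smaller s, the minimiser h of Φ satisfies $NQ(h)\le Ns\|f\|^2=o(1)$.

Put $H(u)=\langle\rho h\rangle_u$. Integrating Eq. (25) over each interval [j,j+1], as in Section 4, gives $Q(h)\ge[1-o(1)]Q_J(H)$.

Let $h_j$ be the mean of h in the cell [u]=j. The gap gives $|H(u)-\langle h\rangle_u|^2\lesssim\|\rho\|_u^2E_u(h)/c$. Both $\|\rho\|_u^2/c$ and Λ are $\lesssim Ne^{(1-\delta)\eta^2/2}$. Within the cell, both the density at u and the probability beyond u, seen from j, are $\lesssim e^{N\Delta(u)}/Z$. Hence

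$$|h_j-H(j)|\lesssim\frac{\sqrt N}Z\int_{j-1/2}^{j+1/2}e^{(1-\delta)\eta^2/4}\,E_u(h)^{1/2}\,e^{N\Delta}du.$$

Apply the Cauchy–Schwarz inequality, the bound $\eta^2/2\le N(\Delta_0-\Delta)$ and Eq. (11). This gives

$$\sum_{j\in J}\pi_j[h_j-H(j)]^2\lesssim NQ(h)=o(1).$$

Jensen's inequality in each cell now yields $\Phi\ge\Phi_J-o(1)$.

*Upper bound.* Let H minimise $\Phi_J$, and extend it by constants outside J. Then $Q_J(H)\le Q_J(f)\lesssim cD_c$. Put $\ell=(Nc)^{-1/4}$ and $\chi(u)=\min(1,|u-[u]|/\ell)$. On [j,j+1] define

$$k=H(j)+[H(j+1)-H(j)]\,\frac{\int_j^u\chi\,dF+\chi\,e^{-N\Delta}T}{\int_0^1\chi\,dF}.$$

This function is continuous in u, and the denominator is R[1−O(ℓ)]. Equations (23) and (27) give

$$\tilde Q(k)\le[1+o(1)]\,Q_J(H),\qquad\frac{\|\partial_uk\|^2}N\lesssim\Big(\frac1N+\frac1{Nc\ell^2}\Big)Q_J(H),$$

where the last term comes from χ′. As in Eq. (29),

$$\|k-H([u])\|^2\lesssim\Big(\epsilon^2+\frac{D_c}c\Big)\frac{Q_J(H)}{D_c}=o(1).$$

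By Eq. (8), the trial function $\bar k$ yields $\Phi\le\Phi_J+o(1)$.

Finally we remove the cutoff. Restriction to J can only lower the minimum for the walk. The minimiser obeys $|H|\le\max_J|f|\lesssim A$, so extending it by constants costs only a Gaussian tail. Thus $\Phi_J$ tends to its value for the unrestricted walk as A→∞, uniformly in s and c.

The Stone–Weierstrass argument of Section 4, now applied to $e^{-\gamma}$, turns uniform agreement in s into uniform agreement in t. Moreover $\langle a\rangle=\sum_j\pi_ja(j)+o(1)\asymp1$, and replacing C by c in a(j) changes $f_1$ by o(1) in norm. With z=−j, this proves Eq. (31).

*Test of CMR-I.* Fix C. Since g(∞)=0, CMR-I requires $a_I=-\ln W(\infty)$, which is $n\Delta_0+O(1)$ by Eq. (14). At t=1/(nD), Eq. (31) gives g=1−o(1). But W is decreasing, so Eq. (15) gives $W(t)\lesssim M(t)/t\lesssim nD$. Thus $-\ln W(t)=[1-o(1)]\,a_I$. The left side of CMR-I has essentially reached its final value before the right side starts to grow.

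*Test of CMR-II.* The isolated cloud is the model (3) with N particles and c=C. Let $D_y$ be its diffusion constant, given by Eq. (14). Using y instead of $x_0$ in Eqs. (4), (5) and (29) gives $CM_y(t)=[1+o(1)]\,2CD_yt+o(1)$. CMR-II therefore requires G to be a single exponential. Equation (30) gives instead

$$\dot G=-4D_c\,e^{-c/4}\langle\sinh cz\rangle.\tag{32}$$

For small c the distribution of z(t) is $\lesssim\pi_z$ at all times, so $\langle\sinh cz\rangle=c\langle z\rangle+O(c^{3/2})$. Hence $G=e^{-2cD_ct}+O(\sqrt c)$. Also $D_c/D_y\to1$ as C→0, by Eq. (9) and the small-c friction computed in Section 6. So CMR-II with $a_{II}=C$ is correct in this limit, even with disorder and a high collective barrier.

For general c, differentiate Eq. (32) once more and use the symmetry of w=z(0)−½. This gives

$$\frac{\ddot G(0)}{\dot G(0)^2}=\frac{1+e^{-c}}2\,\frac{\langle\cosh2cw\rangle}{\langle\cosh cw\rangle^2}=1-e^{-2c}+O(e^{-3c})\qquad(c\to\infty).$$

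For a single exponential this ratio equals 1. It is analytic in c>0, so CMR-II fails at every fixed coupling, except possibly at isolated values.

At large C the change of shape is small, but the change of rate is large. There $-\dot G(0)\simeq D_ce^{3C/4}$, and Eq. (14) gives $D_c/D_y\to\exp(-C\,d\Delta_0/dC)\simeq e^{-C/4}$. The initial decay rate of G thus exceeds the value $2CD_y$ predicted by $a_{II}=C$ by a factor asymptotic to $e^{C/2}/(2C)$.

## 6 Comparison with linear response and published simulations

For fixed C, Laplace's method turns Eq. (14) into

$$D=[1+O(N^{-1/2})]\,\frac\lambda{2\pi}\sqrt{\frac{|\Delta''(0)|}\omega}\;\Big[\frac{\theta(1/2)}{\theta(0)}\Big]^{N+1},\tag{33}$$

where the error constant may now depend on C. By Eq. (8), $Q(x_0)=[1+O(N^{-1/2})]\,\overline\kappa\,\langle1-\max_xp_u(x)\rangle\asymp1$, where the bar denotes the barrier average. Hence W(∞) is exponentially small in N, in contrast to Eq. (2). The random barriers affect only the prefactor.

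For small C the friction can be evaluated. Summing $L_u\psi_0=\xi$ over the sites to the right of b gives $\kappa_ba_b\nabla\psi_0=j_b$, with $j_b=\sum_{x>b}p_u\xi$. Therefore

$$\zeta(u,0)=\overline{\kappa^{-1}}\,\sum_bj_b^2/a_b,\qquad\zeta(u,\lambda)=[1+O(\omega/c)]\,\zeta(u,0).$$

Comparing the sum $j_b$ with an integral gives $j_b/a_b=1+O(\sqrt c+c|b-u|)$. Thus $\zeta=\overline{\kappa^{-1}}\,[1+O(\sqrt c)]$.

By Eq. (9), $\Delta=\Delta_0\sin^2(\pi d)$ and $\Delta_0-\Delta=\Delta_0\cos^2(\pi d)$, each up to a factor 1+O(q). The integrals in Eq. (14) then reduce to the modified Bessel function $I_0$:

$$W(\infty)=\frac{1+O(\sqrt C+N^{-1/2})}{(N+1)\;\overline\kappa\;\overline{\kappa^{-1}}\;I_0(n\Delta_0/2)^2},\qquad\Delta_0\simeq4e^{-\pi^2/c}.\tag{34}$$

For barriers uniform in $[0,V_{\max}]$, the disorder factor is $\overline\kappa\,\overline{\kappa^{-1}}=[\sinh(\beta V_{\max}/2)/(\beta V_{\max}/2)]^2$. The linear-response plateau is recovered for small C, no disorder and $n\Delta_0\ll1$. The crossover lies at C≈π²/ln N.

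This explains why pinning was not visible in the simulations of Ref. [4]. For their parameters N=64 and C=1.23, Eq. (9) gives $n\Delta_0\approx0.1$, and the Bessel factor is about 1.001. At this coupling $n\Delta_0$ reaches 2 only near N=1500. At N=64 and half the temperature, however, $n\Delta_0\approx5$ and the Bessel factor is about 11. These numbers are evaluations of the formulas; we have performed no simulations.

## 7 Discussion and Summary

We have reduced the large-N dynamics of the harmonic hopping model to one-particle problems, without a linear-response approximation and with random barriers. A particle first explores a static cage. The cage then diffuses in a periodic free energy, with the diffusion constant (14). The mismatch relaxes through the walk (30).

The ratio of the long-time to the short-time diffusion constant of the centre of mass is (N+1)W(∞). By Eq. (33), the centre of mass is therefore not a free random walker, even without disorder. That property was the starting point for deriving the first part of CMR-I in Ref. [4]. The derivation of CMR-II given there is confirmed at weak coupling, and Eq. (32) replaces it in general.

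The results concern the one-dimensional mean-field model with bounded coupling and bounded barriers. We have not computed numerical values for the constants in the error terms. For interactions of finite range a single variable u no longer decouples the particles, and that case is not treated here.
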